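\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\dA}{\dim_{\mathrm{A}}}
\newcommand{\uA}{\overline{\dim}_{\mathrm{A}}}
\newcommand{\qA}{\dim_{\mathrm{qA}}}
\newcommand{\eps}{\varepsilon}

\title{The two Assouad spectra at arbitrary scales: \\ an exact criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fraser, Hare, Hare, Troscheit and Yu proved that the upper Assouad spectrum of a subset of $\mathbb{R}^d$ is the running supremum of its Assouad spectrum. We determine exactly which relations between the two scales admit such a formula. When our criterion holds, as it does for all continuous relations, the formula is valid for every metric space and every measure, with no doubling assumption. When it fails, there is a compact subset of $\mathbb{R}^d$ for which one side of the formula is $d$ and the other is $0$.

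For the dimension functions of Banaji, Rutar and Troscheit we also classify the attainable spectra and find the optimal range for the supremum. Finally, we answer a question of theirs by showing that all the $\phi$-Assouad dimensions of a given set are realised by a single homogeneous Moran set.
\end{abstract}

\section{Assouad type dimensions with prescribed scales}

The Assouad dimension records how many balls of radius $r$ may be needed to cover a ball of radius $R$, over all locations and all pairs $r<R$. Finer invariants arise by restricting the pairs of scales, and there are two ways to do so. One may prescribe $r$ as a function of $R$, as in the Assouad spectrum of Fraser and Yu \cite{FY}, or prescribe only an upper bound for $r$, as in the quasi-Assouad dimension of L\"u and Xi \cite{LX}. This article asks when the first kind of invariant determines the second.

Let $F$ be a non-empty metric space. Balls are closed and centred in $F$, and $N(E,r)\in\mathbb{N}\cup\{\infty\}$ is the least number of balls of radius $r$ which cover $E\subseteq F$. The Assouad dimension $\dA F$ is the infimum of those $\alpha$ for which there is $C$ with $N(B(x,R),r)\leq C(R/r)^\alpha$ for all $x\in F$ and $0<r<R<1$. Given $\phi:(0,1)\to(0,\infty)$, the \emph{$\phi$-Assouad dimension} is
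\begin{multline*}
\dA^\phi F=\inf\Big\{\alpha\geq 0 \ : \ (\exists\, C,\rho>0)\,(\forall\, 0<R<\rho)\,(\forall x\in F)\\
N\big(B(x,R),R^{1+\phi(R)}\big)\leq CR^{-\alpha\phi(R)}\Big\}
\end{multline*}
and the \emph{upper $\phi$-Assouad dimension} is
\begin{multline*}
\uA^\phi F=\inf\Big\{\alpha\geq 0 \ : \ (\exists\, C,\rho>0)\,(\forall\, 0<R<\rho)\,(\forall\, 0<r\leq R^{1+\phi(R)})\,(\forall x\in F)\\
N\big(B(x,R),r\big)\leq C(R/r)^\alpha\Big\},
\end{multline*}
where $\inf\emptyset=\infty$. These notions were proposed in \cite{FY} and developed in \cite{GHM,BRT}. For $\theta\in(0,1)$, the constant function $\phi=1/\theta-1$ gives the Assouad spectrum $\dA^\theta F$ and the upper spectrum $\uA^\theta F$, and the quasi-Assouad dimension is $\qA F=\lim_{\theta\to1}\uA^\theta F$. For subsets of $\mathbb{R}^d$ these agree with the definitions in \cite{FHHTY}.

By a \emph{measure} we mean a Borel measure $\mu$ on a metric space which is finite on balls and has non-empty support. Its dimensions are defined in the same way, with $\mu(B(x,R))/\mu(B(x,r))$ in place of $N(B(x,R),r)$ and with $x$ ranging over the support.

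It is convenient to describe $\phi$ by its \emph{gap}
\[
g(u)=u\,\phi(e^{-u})\qquad(u>0),
\]
which is $\log(R/r)$ when $R=e^{-u}$ and $r=R^{1+\phi(R)}$. We call $\phi$ a \emph{gauge} if $g$ is bounded on bounded sets and $g(u)\to\infty$ as $u\to\infty$. This says that $R/r\to\infty$ precisely when $R\to0$, and it involves no monotonicity, continuity or measurability. Some such non-degeneracy is needed: if $g$ is bounded, then $\dA^\phi$ vanishes on all subsets of $\mathbb{R}^d$. We consider only gauges. Following Banaji, Rutar and Troscheit \cite{BRT}, a gauge is a \emph{dimension function} if $g(u)$ is non-decreasing and $g(u)/u$ is non-increasing. Dimension functions are continuous, and the family $\{t\phi:t>0\}$ is called the \emph{rate window} of $\phi$.

The main theorem of Fraser, Hare, Hare, Troscheit and Yu \cite[Theorem 2.1]{FHHTY} states that $\uA^\theta F=\sup_{0<\theta'\leq\theta}\dA^{\theta'}F$ for $F\subseteq\mathbb{R}^d$. This is the case of constant $\phi$ and $X\subseteq\mathbb{R}^d$ in the formula
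\begin{equation}\label{formula}
\uA^\phi X=\sup_{t\geq1}\,\dA^{t\phi}X.
\end{equation}
Their work has been extended in several directions. For constant $\phi$, Hare and Troscheit \cite{HT} treated measures of finite quasi-Assouad dimension, and Orgov\'anyi and Rutar \cite[Section 1.1]{OR} treated metric spaces of finite quasi-Assouad dimension. Banaji, Rutar and Troscheit \cite[Section 1.3]{BRT} proved \eqref{formula} when $\phi$ is a dimension function and $X$ is a bounded doubling metric space.

Each of these results restricts both $X$ and $\phi$. The restrictions on $X$ exclude spaces whose spectrum is finite everywhere. For instance, $\{0\}\cup\{k^{-1}e_k:k\in\mathbb{N}\}\subseteq\ell^\infty$ has Assouad spectrum $1/(1-\theta)$. The restrictions on $\phi$ exclude many of the functions studied by Garc\'ia, Hare and Mendivil \cite{GHM}, who ask only that $R^{1+\phi(R)}$ be monotone.

\section{Results}

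We call a gauge \emph{tame} if there is $K\geq1$ such that, whenever $u\geq K$ and $v\geq u+g(u)$, there exists $w>0$ with
\begin{equation}\label{tame}
\frac{|v-w|}{K}\leq g(w)\leq K(v-u).
\end{equation}
Our main theorem, proved in Section \ref{mainproof}, says that this is exactly the condition needed for \eqref{formula}, and that no condition on $X$ is needed.

\begin{thm}\label{main}
Let $\phi$ be a gauge and let $d\in\mathbb{N}$. The following are equivalent.
\begin{enumerate}
\item[(i)] Formula \eqref{formula} holds for every metric space and every measure $X$.
\item[(ii)] Formula \eqref{formula} holds for every compact set $X\subseteq\mathbb{R}^d$.
\item[(iii)] The gauge $\phi$ is tame.
\end{enumerate}
Moreover, if $\phi$ is not tame, then there is a compact set $M\subseteq[0,1]^d$ such that $\uA^\phi M=d$ and $\dA^{t\phi}M=0$ for all $t>0$.
\end{thm}

Roughly speaking, tameness prevents the gap from jumping upwards by unbounded factors. The next result makes this precise.

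\begin{prop}\label{which}
Let $\phi$ be a gauge.
\begin{enumerate}
\item[(a)] If $\phi$ is continuous, or more generally if $C^{-1}\phi_0\leq\phi\leq C\phi_0$ for a continuous gauge $\phi_0$ and a constant $C\geq1$, then $\phi$ is tame.
\item[(b)] If $g$ is non-decreasing, then $\phi$ is tame if and only if
\[
\limsup_{u\to\infty}\frac{g(u+)}{g(u-)}<\infty.
\]
\end{enumerate}
\end{prop}

Thus \eqref{formula} holds for all continuous gauges, all metric spaces and all measures. On the other hand, it fails for the gauge with $g(u)=n!$ for $n!\leq u<(n+1)!$ and $g=1$ on $(0,1)$, although this gauge belongs to the class of \cite{GHM}.

For continuous gauges the method also gives a quantitative comparison. It implies the limit theorem \cite[Corollary 2.2]{FHHTY}, and its analogue for measures in \cite{HT}, without any doubling or quasi-doubling hypothesis.

\begin{cor}\label{limit}
Let $X$ be a metric space or a measure, let $\phi$ be a continuous gauge, and let $\psi$ be a gauge with $L=\limsup_{R\to0}\phi(R)/\psi(R)<\infty$. Then
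\begin{equation}\label{compare}
\uA^\psi X\leq(1+L)\dA^\phi X.
\end{equation}
Consequently $\lim_{t\to0}\dA^{t\phi}X$ exists in $[0,\infty]$ and equals $\lim_{t\to0}\uA^{t\phi}X$. In particular, $\dA^\theta X\to\qA X$ as $\theta\to1$.
\end{cor}

We next describe the functions of $t$ which can appear on the right of \eqref{formula}. Our examples are \emph{homogeneous Moran sets}, in the sense of \cite{Rutar,BRT}. Given ratios $r_k\in(0,1/2]$, start from $[0,1]^d$ and, at step $k$, replace every cube by the $2^d$ cubes in its corners which are smaller by the factor $r_k$. The Moran set consists of the points which survive every step.

\begin{thm}\label{forms}
Let $\phi$ be a dimension function, let $c=\lim_{R\to0}\phi(R)$, and let $\beta:(0,\infty)\to[0,\infty)$. There is a set $F\subseteq\mathbb{R}^d$ with $\dA^{t\phi}F=\beta(t)/t$ for all $t>0$ if and only if $\beta(t)\leq dt$ and
\begin{equation}\label{functional}
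0\leq\beta(s+t+cst)-(1+cs)\beta(t)\leq\beta(s)
\end{equation}
for all $s,t>0$. In this case $F$ can be taken to be a homogeneous Moran set.
\end{thm}

For $c>0$ this is a reparametrisation of Rutar's classification of Assouad spectra \cite[Theorem A]{Rutar}, and our construction adapts his. The new case is $c=0$, where \eqref{functional} says that $\beta$ is non-decreasing and subadditive. This settles the classification problem within a rate window, which was raised in \cite[Section 1.3]{BRT}. It also identifies the parameters which are needed in \eqref{formula}.

\begin{cor}\label{range}
Let $\phi$ and $c$ be as in Theorem \ref{forms}, and let $S\subseteq[1,\infty)$ be non-empty. Then
\[
\uA^\phi F=\sup_{t\in S}\,\dA^{t\phi}F\qquad\text{for all }F\subseteq\mathbb{R}^d
\]
if and only if the closure of $S$ contains $[1,2+c]$.
\end{cor}

For the Assouad spectrum this reads $\uA^\theta F=\max_{\theta^2\leq\theta'\leq\theta}\dA^{\theta'}F$. That identity can also be deduced from \cite{FHHTY} and the inequalities in \cite{FY}. The corollary shows that no open subinterval of $[\theta^2,\theta]$ can be omitted.

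Finally, we consider all rate windows at once. Banaji, Rutar and Troscheit \cite[Section 1.3]{BRT} asked whether, for each $F\subseteq\mathbb{R}^d$, some homogeneous Moran set has the same $\phi$-Assouad dimension as $F$ for every dimension function $\phi$. They obtained such a set for families of dimension functions which are countable unions of suitably ordered families. The answer is yes in general, and $F$ need not be Euclidean.

\begin{thm}\label{moran}
Let $d\in\mathbb{N}$ and let $F$ be a metric space with $\dA F\leq d$, for example a subset of $\mathbb{R}^d$. Then there is a homogeneous Moran set $M\subseteq[0,1]^d$ such that
\[
\dA^\phi M=\dA^\phi F\qquad\text{and}\qquad\uA^\phi M=\uA^\phi F
\]
for every dimension function $\phi$.
\end{thm}

\section{Proofs}

\subsection{Logarithmic scales and Moran sets}

For a metric space $F$ and $0<u\leq v$, put
\[
b(u,v)=b_F(u,v)=\log\sup_{x\in F}N\big(B(x,e^{-u}),e^{-v}\big)\in[0,\infty].
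\]
Up to notation, this is the two-scale branching function of \cite{OR}. For a measure we use the ratio $\mu(B(x,e^{-u}))/\mu(B(x,e^{-v}))$ instead. In both cases $b(u,u)=0$, and $b$ is \emph{monotone} and \emph{subadditive}:
\begin{align*}
b(u',v')&\leq b(u,v)&&\text{if }[u',v']\subseteq[u,v],\\
b(u,v)&\leq b(u,w)+b(w,v)&&\text{if }u\leq w\leq v.
\end{align*}
Subadditivity follows by covering in two stages, or by writing a ratio of measures as a product of two ratios. These are the only properties of $X$ used to prove \eqref{formula}.

Given a gauge, call an interval $[u,v]$ \emph{admissible} if $v\geq u+g(u)$. Since $g(u)\to\infty$, the constants in the definitions are negligible, and
\begin{equation}\label{limsups}
\dA^\phi X=\limsup_{u\to\infty}\frac{b(u,u+g(u))}{g(u)},\qquad
\uA^\phi X=\limsup_{u\to\infty}\sup_{v\geq u+g(u)}\frac{b(u,v)}{v-u}.
\end{equation}

All our examples come from the following lemma, a version of the construction in \cite{BR,Rutar}.

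\begin{lma}\label{realise}
Let $f:[0,\infty)\to\mathbb{R}$ be non-decreasing and $d$-Lipschitz. There is a homogeneous Moran set $M_f\subseteq[0,1]^d$ whose dimensions, for every gauge, are given by \eqref{limsups} with $f(v)-f(u)$ in place of $b(u,v)$.
\end{lma}

\begin{proof}
Replace $f$ by $x\mapsto\int_0^x\max\{f'(y),1/(1+y)\}\,dy$. This changes $f(v)-f(u)$ by at most $(v-u)/(1+u)$, which does not affect the limits. Now $f$ is a $d$-Lipschitz increasing bijection of $[0,\infty)$. Define $x_k$ by $f(x_k)=kd\log2$ for $k\geq0$. Then $x_k-x_{k-1}\geq\log2$, so the ratios $r_k=e^{x_{k-1}-x_k}$ define a Moran set $M_f$. Its cubes of level $k$ have side $e^{-x_k}$ and disjoint interiors, and they all meet $M_f$.

Let $u\leq v$, with $x_k\leq u<x_{k+1}$ and $x_m\leq v<x_{m+1}$. A Euclidean ball of radius $e^{-u}$ centred in $M_f$ meets a bounded number of cubes of level $k$. Since $2^{d-1}\geq\sqrt d$, it contains any cube of level $k+d$ which contains its centre. The same statements hold for $v$ and $m$. Counting cubes gives
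\[
b_{M_f}(u,v)=(m-k)d\log2+O(1)=f(v)-f(u)+O(1),
\]
with constants depending only on $d$.
\end{proof}

\subsection{Chains of scales: proof of Theorem \ref{main}}\label{mainproof}

Clearly (i) implies (ii). We first show that (iii) implies (i). As in \cite{FHHTY}, we telescope along a chain of scales. Without a doubling property no range of scales may be left uncovered, and $g$ may be much larger inside an interval $[u,v]$ than at $u$. We therefore build the chain backwards from $v$. The following lemma provides one link.

\begin{lma}\label{link}
Let $\phi$ be tame and let $0<\eps<1$. There are $K\geq1$ and $T\geq1/\eps$ such that, for every admissible $[u,v]$ with $u\geq K$, there exists $w>0$ with
\[
w\geq u-\eps(v-u)\qquad\text{and}\qquad g(w)\leq v-w\leq Tg(w).
\]
\end{lma}

\begin{proof}
Take $K$ as in the definition of tameness, increased so that $g\geq1$ on $[K,\infty)$. Put $\delta=\eps/(3K^2)$ and $T=4K/\delta$. Let
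\[
a=\sup\{w>0:w+g(w)\leq v\},
\]
so that $u\leq a\leq v-1$. Choose $u'\in[u,a]$ such that $[u',v]$ is admissible and $a-u'\leq\delta(v-a)/2$. Write $h=v-u'$, and note that $a\leq u'+\delta h/2$. If $g(u')\geq\delta h$, then $w=u'$ has the required properties.

Otherwise $[u',v']$ is admissible, where $v'=u'+\delta h$. Tameness gives $w>0$ with
\begin{equation}\label{near}
|v'-w|\leq Kg(w)\leq K^2\delta h.
\end{equation}
It follows that
\[
w+g(w)\leq u'+(1+K^2+K)\delta h\leq u'+\eps h\leq v.
\]
Hence $g(w)\leq v-w$, and the definition of $a$ forces $w\leq a\leq v'-\delta h/2$. Now \eqref{near} yields both $g(w)\geq\delta h/(2K)$ and $w\geq u'-\eps h\geq u-\eps(v-u)$. Finally, $v-w\leq2h\leq Tg(w)$.
\end{proof}

Let $\phi$ be tame and let $X$ be a metric space or a measure. The inequality `$\geq$' in \eqref{formula} is immediate, so we may suppose that the supremum is finite. Fix
\[
\alpha>\alpha'>\sup_{t\geq1}\dA^{t\phi}X
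\]
and $0<\eps<1$, and take $K$ and $T$ from Lemma \ref{link}. Call an interval $[w,y]$ \emph{tight} if $g(w)\leq y-w\leq Tg(w)$.

Put $\lambda=\alpha/\alpha'$ and choose $m\in\mathbb{N}$ with $\lambda^m\geq T$. By \eqref{limsups} there is $W>0$ such that, for all $w\geq W$, we have $g(w)\geq1$ and
\[
b\big(w,w+\lambda^jg(w)\big)\leq\alpha'\lambda^jg(w)\qquad(j=0,1,\dots,m).
\]
If $[w,y]$ is tight, the least $j\geq0$ with $\lambda^jg(w)\geq y-w$ satisfies $j\leq m$ and $\lambda^jg(w)\leq\lambda(y-w)$. By monotonicity,
\begin{equation}\label{tight}
b(w,y)\leq\alpha(y-w)\qquad\text{for every tight }[w,y]\text{ with }w\geq W.
\end{equation}

Now let $[u,v]$ be admissible, with $u>\max\{K,\,W+T\sup_{(0,W]}g\}$. This choice ensures that every tight interval $[w,y]$ with $y\geq u$ has $w\geq W$. If $[u,v]$ is itself tight, then \eqref{tight} applies to it. Otherwise $g(u)\leq\eps(v-u)$, and we construct a chain. Put $v_0=v$. As long as $v_j\geq u+g(u)$, apply Lemma \ref{link} to $[u,v_j]$ to obtain $v_{j+1}$ such that
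\[
[v_{j+1},v_j]\text{ is tight}\qquad\text{and}\qquad v_{j+1}\geq u-\eps(v_j-u)\geq u-\eps(v-u).
\]
At each step $v_{j+1}\geq W$, so $v_j-v_{j+1}\geq1$. The process therefore stops at some $v_n<u+g(u)$. Using subadditivity, monotonicity and \eqref{tight},
\begin{align*}
b(u,v)&\leq b(u,u+g(u))+b(v_n,v)\\
&\leq b(u,u+g(u))+\sum_{j=0}^{n-1}b(v_{j+1},v_j)\\
&\leq\alpha g(u)+\alpha(v-v_n)\ \leq\ \alpha(1+2\eps)(v-u).
\end{align*}
Thus $\uA^\phi X\leq\alpha(1+2\eps)$. Letting $\eps\to0$ and letting $\alpha$ decrease to the supremum proves (i).

It remains to prove the last assertion of the theorem, which also shows that (ii) implies (iii). Suppose that $\phi$ is not tame. For each $n\geq1$, the failure of the definition with $K=4^n$ gives an admissible interval $[u_n,v_n]$ with $u_n\geq4^n$ such that every $w>0$ satisfies
\begin{equation}\label{alternative}
g(w)<4^{-n}|v_n-w|\qquad\text{or}\qquad g(w)>4^n(v_n-u_n).
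\end{equation}
Put
\[
a_n=\sup\{w>0:w+g(w)\leq v_n\},\qquad h_n=v_n-a_n,\qquad P_n=[a_n+2^{-n}h_n,\,v_n].
\]
Then $\inf_{w\geq4^n}g(w)\leq h_n\leq v_n-u_n$, and so $h_n\to\infty$. Writing $|\cdot|$ also for Lebesgue measure, let $M=M_f$, where
\[
f(x)=d\,\Big|[0,x]\cap\bigcup_{n\geq1}P_n\Big|.
\]
There are admissible intervals $[w_n,v_n]$ with $a_n-1\leq w_n\leq a_n$, and for these
\[
\frac{f(v_n)-f(w_n)}{v_n-w_n}\geq\frac{d(1-2^{-n})h_n}{h_n+1}\to d.
\]
Hence $\uA^\phi M=d$.

Fix $t>0$, and suppose that $2^n\geq t$ and that $[w,w+tg(w)]$ meets $P_n$. In particular $w\leq v_n$. If the first alternative in \eqref{alternative} held, we would have $w\leq a_n$ and
\[
v_n-\big(w+tg(w)\big)>(1-2^{-n})(v_n-w)\geq|P_n|,
\]
so the interval would miss $P_n$. The second alternative therefore holds, and it gives $|P_n|\leq4^{-n}g(w)$. Now fix $m$ with $2^m\geq t$. Every sufficiently large $w$ lies to the right of $P_1,\dots,P_{m-1}$, and so
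\[
f(w+tg(w))-f(w)\leq d\,g(w)\sum_{n\geq m}4^{-n}.
\]
Since $m$ can be arbitrarily large, $\dA^{t\phi}M=0$.\qed

\subsection{Recognising tame gauges: proof of Proposition \ref{which}}

For (a), let $g_0$ be the gap of $\phi_0$ and let $v\geq u+g(u)$. If $v\geq u+g_0(u)$, the intermediate value theorem gives $w\in[u,v)$ with $g_0(w)=v-w$. Otherwise $g(u)\leq v-u<Cg(u)$, and we take $w=u$. In both cases \eqref{tame} holds with $K=C$.

For (b), suppose first that $g(a+)\leq Cg(a-)$ for all large $a$. Let $[u,v]$ be admissible with $u$ large, and put $a=\sup\{w>0:w+g(w)\leq v\}\geq u$. Then $g(a-)\leq v-a\leq g(a+)$, so
\[
(v-a)/C\leq g(a)\leq C(v-a)\leq C(v-u).
\]
Thus $\phi$ is tame.

Conversely, let $\phi$ be tame with constant $K$, and suppose that $g(a+)>16K^4g(a-)$ for some $a>K$. One of the pairs $(g(a-),g(a))$ and $(g(a),g(a+))$, call it $(p,p')$, satisfies $p'>4K^2p$. Put $v=a+2Kp$ and choose $u\in[K,a)$ with $v-u\leq4Kp$. The interval $[u,v]$ is admissible because $g(u)\leq p$. The point $w$ in \eqref{tame} has $g(w)\leq4K^2p<p'$. By monotonicity, $w\leq a$ and $g(w)\leq p$. But then $|v-w|\geq2Kp>Kg(w)$, contrary to \eqref{tame}.\qed

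\subsection{Passing to the limit: proof of Corollary \ref{limit}}

We may assume that $\dA^\phi X<\infty$. Let $\alpha>\dA^\phi X$, and let $u$ be so large that $g(w)\geq1$ and $b(w,w+g(w))\leq\alpha g(w)$ for all $w\geq u$. Given $v>u$, we run the chain of Section \ref{mainproof} with exact links. Put $v_0=v$ and, as long as $v_j\geq u+g(u)$, use the intermediate value theorem to find $v_{j+1}\in[u,v_j)$ with $v_{j+1}+g(v_{j+1})=v_j$. The process stops at some $v_n\in[u,u+g(u))$, and therefore
\[
b(u,v)\leq b(u,u+g(u))+\sum_{j=0}^{n-1}b(v_{j+1},v_j)\leq\alpha\big(g(u)+v-u\big).
\]
If $[u,v]$ is admissible for $\psi$, then $g(u)\leq(L+o(1))(v-u)$ as $u\to\infty$. This proves \eqref{compare}.

In particular, $\uA^{t\phi}X\leq(1+s/t)\dA^{s\phi}X$ for all $s,t>0$. Since $\uA^{t\phi}X$ is non-increasing in $t$, we obtain
\[
\lim_{t\to0}\uA^{t\phi}X\leq\liminf_{s\to0}\dA^{s\phi}X\leq\limsup_{s\to0}\dA^{s\phi}X\leq\lim_{t\to0}\uA^{t\phi}X.
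\]
The final statement is the case of constant $\phi$.\qed

\subsection{Attainable forms: proof of Theorem \ref{forms}}

Write $s\oplus t=s+t+cst=s+(1+cs)t$. A dimension function satisfies
\begin{equation}\label{slow}
1\leq\frac{g(u')}{g(u)}\leq\frac{u'}{u}\qquad(0<u\leq u').
\end{equation}
Moreover, as $u\to\infty$,
\begin{equation}\label{shift}
g(u+sg(u))=(1+cs+o(1))\,g(u),
\end{equation}
uniformly for $s$ in bounded subsets of $[0,\infty)$. For $c>0$ this follows from $g(u)/u\to c$, and for $c=0$ it follows from \eqref{slow}. The theorem is a consequence of Lemma \ref{realise}, the bound $\dA^{t\phi}F\leq d$ for $F\subseteq\mathbb{R}^d$, and the next two lemmas.

\begin{lma}\label{necessary}
If $F$ is a metric space with $\dA F<\infty$, then $\beta(t)=t\dA^{t\phi}F$ satisfies \eqref{functional}.
\end{lma}

\begin{proof}
There is $C$ such that $b(u,v)\leq C(1+v-u)$ for all $u\leq v$. By monotonicity and subadditivity,
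\begin{equation}\label{move}
|b(u,v)-b(u,v')|\leq C(1+|v-v'|)\qquad(v,v'\geq u).
\end{equation}
Put $u'=u+sg(u)$ and $v=u+(s\oplus t)g(u)$. By \eqref{shift} we have $v=u'+tg(u')+o(g(u))$. As $u'$ is a continuous function of $u$ tending to infinity, it takes every sufficiently large value. Hence \eqref{shift} and \eqref{move} give
\[
\limsup_{u\to\infty}\frac{b(u',v)}{g(u)}=(1+cs)\beta(t).
\]
Now divide the inequalities $b(u',v)\leq b(u,v)\leq b(u,u')+b(u',v)$ by $g(u)$ and take upper limits.
\end{proof}

\begin{lma}\label{sufficient}
Let $q\geq0$, and suppose that $\beta$ satisfies \eqref{functional} and $0\leq\beta(t)\leq qt$. Then there is a non-decreasing $q$-Lipschitz function $f$ on $[0,\infty)$ such that
\[
\limsup_{u\to\infty}\frac{f(u+tg(u))-f(u)}{g(u)}=\beta(t)\qquad\text{for all }t>0.
\]
\end{lma}

\begin{proof}
Set $\beta(0)=0$, so that \eqref{functional} holds for all $s,t\geq0$. Its first inequality shows that $\beta$ is non-decreasing. Its second gives $\beta(s\oplus t)-\beta(s)\leq q\big((s\oplus t)-s\big)$, so $\beta$ is $q$-Lipschitz.

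Using \eqref{shift}, choose $u_n$ inductively so that, with $g_n=g(u_n)$ and $I_n=[u_n,u_n+ng_n]$, we have $u_{n+1}>n\max I_n$ and
\[
\Big|\frac{g(u_n+sg_n)}{g_n}-(1+cs)\Big|\leq\frac1n\qquad(0\leq s\leq n).
\]
Let $f$ be the continuous function with $f(0)=0$ which is locally constant outside $\bigcup_nI_n$ and satisfies
\[
f(u_n+sg_n)-f(u_n)=g_n\beta(s)\qquad(0\leq s\leq n).
\]
It is non-decreasing and $q$-Lipschitz. Fix $t>0$. Taking $u=u_n$ shows that the upper limit is at least $\beta(t)$.

For the reverse inequality, let $\Delta$ be the increment of $f$ over $J=[u,u+tg(u)]$. Since $g(u)=O(u)$, for large $u$ the interval $J$ meets at most one $I_n$, and $n\to\infty$ with $u$. If it meets none, then $\Delta=0$. Otherwise there are two cases.

If $u=u_n+sg_n\in I_n$, then the right endpoint of $J$ is $u_n+(s\oplus t')g_n$, where $t'=tg(u)/((1+cs)g_n)=t+o(1)$. By the second inequality in \eqref{functional},
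\[
\Delta\leq g_n\big(\beta(s\oplus t')-\beta(s)\big)\leq(1+cs)g_n\beta(t')=(\beta(t)+o(1))g(u).
\]
If instead $u_n=u+sg(u)$ with $0<s\leq t$, write $t=s\oplus\tau$ with $0\leq\tau\leq t$. By \eqref{shift}, $g_n=(1+cs+o(1))g(u)$, and the right endpoint of $J$ is $u_n+(\tau+o(1))g_n$. By the first inequality in \eqref{functional},
\[
\Delta\leq g_n(\beta(\tau)+o(1))=\big((1+cs)\beta(\tau)+o(1)\big)g(u)\leq(\beta(t)+o(1))g(u).\qedhere
\]
\end{proof}

\subsection{The parameters that matter: proof of Corollary \ref{range}}

Let $F\subseteq\mathbb{R}^d$ and put $D(t)=\dA^{t\phi}F=\beta(t)/t$. We saw above that $\beta$ is Lipschitz, so $D$ is continuous. Also, \eqref{functional} gives $D(s\oplus t)\leq\max\{D(s),D(t)\}$. Every $t>2+c$ has the form $1\oplus t'$ with $1<t'\leq t-1$. By induction, the supremum of $D$ over $[1,\infty)$ equals its maximum over $[1,2+c]$. Together with Theorem \ref{main} and Proposition \ref{which}(a), this proves that the condition on $S$ is sufficient.

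If the condition fails, then $S$ misses an interval $[p,p']$ with $1<p<p'<2+c$. Define $m_0\in(0,1)$ by $m_0\oplus m_0=p'$, put $A=(1+cp')/(1-m_0)$, and let
\[
\gamma(t)=A\operatorname{dist}\big(t,\mathbb{R}\setminus[0,1]\big)+\operatorname{dist}\big(t,\mathbb{R}\setminus[p,p']\big).
\]
We claim that
\begin{equation}\label{bump}
\gamma(s\oplus t)\leq\gamma(s)+(1+cs)\gamma(t)\qquad(s,t>0).
\end{equation}
If $s\oplus t\leq1$, this holds because $\gamma(x)/x$ is non-increasing on $(0,1]$. If $s\oplus t\in[p,p']$, put $m=\min\{s,t\}\leq m_0$ and $m'=\max\{s,t\}\leq p'$. The second term of $\gamma$ is $1$-Lipschitz, so
\[
\gamma(s\oplus t)\leq\gamma(m')+(1+cm')m\leq\gamma(m')+A(1-m_0)m\leq\gamma(m')+\gamma(m).
\]
In all other cases the left side of \eqref{bump} vanishes, and the claim is proved.

Let $\beta(t)=t/2+\eta\gamma(t)$, where $\eta>0$. By \eqref{bump}, it satisfies the second inequality in \eqref{functional}. Since $1+c(s\oplus t)=(1+cs)(1+ct)$, the first inequality says that $\beta(t)/(1+ct)$ is non-decreasing. This holds for small $\eta$, because $t/(1+ct)$ has derivative $(1+ct)^{-2}>0$ and $\gamma$ is Lipschitz with compact support. For small $\eta$ we also have $\beta(t)\leq t$. The set $F$ provided by Theorem \ref{forms} has $\dA^{t\phi}F=1/2$ for all $t\in S$, while $\uA^\phi F\geq\dA^{t\phi}F>1/2$ for $t\in(p,p')$.\qed

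\subsection{One set for all windows: proof of Theorem \ref{moran}}

We start from a function $f_0$ which realises the Assouad spectrum of $F$, and modify it on a set of scales of density zero. Each modification records the largest covering numbers of $F$ near the current scale, for all short gaps at once. This avoids any enumeration of the dimension functions.

Write $b=b_F$ and $q=\qA F\leq d$. The Assouad spectrum of $F$ is bounded by $q$, so Lemmas \ref{necessary} and \ref{sufficient}, applied with $g(u)=u$, give a non-decreasing $q$-Lipschitz function $f_0$ with
\begin{equation}\label{base}
\limsup_{u\to\infty}\frac{f_0(u+tu)-f_0(u)}{u}=\limsup_{u\to\infty}\frac{b(u,u+tu)}{u}\qquad(t>0).
\end{equation}

\emph{The scales.} By the definition of $q$, for each $n\geq4$ there is $U_n>0$ such that $b(u,v)\leq(q+1/n)(v-u)$ whenever $u\geq U_n$ and $v-u\geq n^{-3}u$. We may assume that $U_n$ increases strictly to infinity. Put $\eps(u)=1/n$ on $[U_n,U_{n+1})$, and define
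\[
a_1=U_4,\qquad\eps_k=\eps(a_k),\qquad a_{k+1}=(1+\eps_k)a_k.
\]
Then $a_k\to\infty$ and $\eps_k\to0$. Let $L_k=\eps_k^2a_k$ and $H_k=2\eps_k^3a_k$. For $u\in[a_k,a_{k+1}]$ we have $\eps(u)\leq\eps_k$ and $\eps(u)^3u\leq H_k$, so
\begin{equation}\label{long}
b(u,v)\leq(q+\eps_k)(v-u)\qquad\text{if }u\in[a_k,a_{k+1}]\text{ and }v-u\geq H_k.
\end{equation}
Put $p_k=a_k+L_k$ and
\[
P_k=[p_k,p_k+H_k],\qquad E_k=[a_k,a_k+2L_k+H_k],\qquad Q_k=[a_k,a_{k+1}+H_k].
\]
Thus $E_k$ consists of $P_k$ and a buffer of length $L_k$ on each side. Since $\eps_k\leq1/4$, we have $E_k\subseteq[a_k,a_{k+1})$, so the $E_k$ are pairwise disjoint.

\emph{The modification.} Since $\dA F\leq d$, the non-decreasing function
\[
\omega(h)=\sup\{b(u,v)-d(v-u):0<u\leq v\leq u+h\}
\]
is finite, non-negative and $o(h)$ as $h\to\infty$. For $h\geq0$, let
\[
B_k(h)=\sup\{b(u,v):[u,v]\subseteq Q_k,\ v-u\leq h\}.
\]
Then $B_k$ is non-decreasing, $B_k(0)=0$ and $B_k(h)\leq dh+\omega(h)$. Splitting intervals in two shows that $B_k$ is subadditive. We replace it by a Lipschitz function, in the spirit of \cite[Section 2]{OR}, by setting
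\[
A_k(h)=\inf_{y\geq0}\big(B_k(y)+d\max\{h-y,0\}\big).
\]
This function is non-decreasing and $d$-Lipschitz, being an infimum of such functions. It is subadditive because $B_k$ and $\max\{\cdot,0\}$ are, and $A_k(0)=0$. Moreover,
\begin{equation}\label{AB}
B_k(h)-\omega(h)\leq A_k(h)\leq B_k(h).
\end{equation}
Indeed, $y=h$ gives the upper bound. The lower bound follows from $B_k(h)\leq B_k(y)$ for $y\geq h$, and from $B_k(h)\leq B_k(y)+d(h-y)+\omega(h)$ for $y<h$.

Let $f$ be the Lipschitz function with $f(0)=f_0(0)$ whose derivative is given almost everywhere by
\[
f'(x)=\begin{cases}
A_k'(x-p_k)&\text{if }x\in P_k,\\
0&\text{if }x\in E_k\setminus P_k,\\
f_0'(x)&\text{if }x\notin\bigcup_kE_k.
\end{cases}
\]
It is non-decreasing and $d$-Lipschitz, and we take $M=M_f$. Let $\phi$ be any dimension function, with gap $g$ and limit $c$.

\emph{The case $c>0$.} We have $|E_k|=o(a_{k+1}-a_k)$ and $a_{k+1}/a_k\to1$. Hence $|[0,u]\cap\bigcup_kE_k|=o(u)$, and so $f(u)=f_0(u)+o(u)$. Since $g(u)=cu+o(u)$, it follows from \eqref{base} and \eqref{move} that $\dA^\phi M=\dA^\phi F$. In particular, $M$ and $F$ have the same Assouad spectrum, and Corollary \ref{limit} gives $\qA M=q$.

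\emph{The case $c=0$.} Write $\alpha=\dA^\phi F$. Applying \eqref{compare} with $\psi$ an arbitrary positive constant, we obtain
\begin{equation}\label{floor}
\alpha\geq q\qquad\text{and}\qquad\dA^\phi M\geq q.
\end{equation}
By \eqref{slow},
\begin{equation}\label{flat}
\sup_{u,w\in Q_k}\frac{g(u)}{g(w)}\to1\qquad\text{as }k\to\infty.
\end{equation}

We first show that $\dA^\phi M\leq\alpha$. Let $\Delta$ be the increment of $f$ over $J=[u,u+g(u)]$, where $u\to\infty$. Suppose that $J\subseteq E_k$ for some $k$. The subadditivity and monotonicity of $A_k$, followed by \eqref{AB}, \eqref{move} and \eqref{flat}, give
\[
\Delta\leq A_k(g(u))\leq\sup_{w\in Q_k}b(w,w+g(u))\leq(\alpha+o(1))g(u).
\]
Suppose instead that $J$ lies in no $E_k$. Whenever $J$ meets some $P_k$, it contains one of the two adjacent buffers, so
\[
|J\cap P_k|\leq H_k=2\eps_kL_k\leq2\eps_k|J\cap E_k|.
\]
The $E_k$ are disjoint and only indices with $a_{k+1}\geq u$ contribute, so $|J\cap\bigcup_kP_k|=o(|J|)$. Outside $\bigcup_kP_k$ we have $f'\leq q$. Hence $\Delta\leq(q+o(1))g(u)\leq(\alpha+o(1))g(u)$ here too.

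We now show that $\dA^\phi M\geq\alpha$. By \eqref{floor} we may assume that $\alpha>q$. Choose $u_n\to\infty$ such that $b(u_n,u_n+h_n)/h_n\to\alpha$, where $h_n=g(u_n)$, and choose $k=k(n)$ with $u_n\in[a_k,a_{k+1}]$. Because $\alpha>q$, \eqref{long} forces $h_n\leq H_k$ for large $n$. Then $[u_n,u_n+h_n]\subseteq Q_k$, and \eqref{AB} gives
\[
f(p_k+h_n)-f(p_k)=A_k(h_n)\geq b(u_n,u_n+h_n)-\omega(h_n)=(\alpha-o(1))h_n.
\]
By \eqref{flat}, $g(p_k)=(1+o(1))h_n$. As $f$ is Lipschitz, it follows that $\dA^\phi M\geq\alpha$.

We have shown that $\dA^\phi M=\dA^\phi F$ for every dimension function. Positive multiples of dimension functions are again dimension functions, so Theorem \ref{main} and Proposition \ref{which}(a) give $\uA^\phi M=\uA^\phi F$ as well.\qed

\end{document}
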